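\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[margin=1.08in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\calX}{\mathcal X}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\calM}{\mathcal M}
\newcommand{\calE}{\mathcal E}
\newcommand{\Zh}{\widehat Z}
\newcommand{\Pstd}{\widehat\Phi_{\rm std}}
\newcommand{\Pcmp}{\widehat\Phi_{\rm cmp}}
\newcommand{\Acorr}{\mathcal A^{\rm corr}}
\newcommand{\fa}{\mathfrak a}
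\newcommand{\fc}{\mathfrak c_N}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks[1]

\begin{document}
\title[Arithmetic doubling from proper intersections]{Arithmetic doubling at arbitrary level from proper intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G18, 11F37, 11F50, 14G40}

\begin{abstract}
We give a short proof of Du's arithmetic doubling theorem on $X_0(N)$,
for every $N\geq1$. Only products of Heegner divisors with different
CM fields are compared directly with the Eisenstein series. The other
coefficients are forced by a vanishing theorem for continuous modular
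forms of weight $3/2$ whose positive Fourier support lies in one
square class.

Modularity of the arithmetic theta series is obtained by restricting
its coefficients to the cusps. The singular terms of the arithmetic
Siegel--Weil formula, including the Epstein zeta correction, are then
read off from the doubling identity as one variable tends to infinity.
No adjunction formula, self-intersection, or singular local density
is calculated.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Heegner divisors on $X_0(N)$, equipped with Kudla's Green
functions, are the Fourier coefficients of a series with values in an
arithmetic Chow group. Pairing two copies of this series gives a
function of two modular variables. Kudla's program predicts that this
function is the central derivative of a genus-two Eisenstein series,
restricted to the diagonal. Du \cite{Du} has recently proved this
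arithmetic doubling identity at every level. We give a much shorter
proof of his theorem.

The difficulty lies in the Fourier indices $(m,n)$ for which $mn$ is a
square. At such indices the two divisors share CM components or cusps,
and singular coefficients of the Eisenstein series appear. In \cite{Du}
these contributions are evaluated on both sides. We show that the
coefficients with $m,n>0$ and $mn$ nonsquare already determine them.

\subsection*{The main identity}
Section~\ref{sec:input} fixes the data, in the normalization of
\cite{Du}. It defines the standard arithmetic divisors $\Zh(t,v)$,
the space $\mathscr H$ of arithmetic classes with its direct-sum
topology, and the complex-bilinear Gillet--Soul\'e pairing
$\langle\ ,\ \rangle$. It also defines the corrected genus-two degrees
$\Acorr(T,y)$ and the Eisenstein series
$\calE_N(Z,s)=\sum_TC_T(y,s)q^T$. A prime on $\calE_N$ or $C_T$
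denotes the derivative at $s=0$. Let $H_N\subset\Mp_2(\Z)$ be the
inverse image of $\Gamma_0(4N)$, with its theta multiplier $\chi_N$.
Throughout, $\tau=u+iv$, $e(x)=e^{2\pi ix}$, $q=e(\tau)$, and
\[
 \psi(N)=N\prod_{p\mid N}(1+p^{-1}),\qquad \fc=\psi(N)/24.
\]

\begin{theorem}[{Full arithmetic doubling; \cite[Theorem~1.1]{Du}}]
\label{thm:main}
Let $N\geq1$.
\begin{enumerate}
\item The series $\Pstd(\tau)=\sum_{t\in\Z}\Zh(t,v)q^t$ converges
locally uniformly in $\mathscr H$. It is modular of weight $3/2$ for
$(H_N,\chi_N)$ and equals the completion $\Pcmp$ of
Section~\ref{subsec:completion}.
\item For all $\tau_1,\tau_2\in\HH$,
\begin{equation}\label{eq:main}
 \langle\Pstd(\tau_1),\Pstd(\tau_2)\rangle
   =\fc\,\calE_N'(\diag(\tau_1,\tau_2)).
\end{equation}
\item For every half-integral $T$ and every $y\in\Sym_2(\R)_{>0}$,
\begin{equation}\label{eq:ASW}
 \Acorr(T,y)=\fc\,C_T'(y).
\end{equation}
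The Epstein correction $-\frac12d_0\calZ_y(1/2)$ in $\Acorr(0,y)$
is the contribution of the middle Bruhat orbit.
\item For $f,h\in S_{3/2}(H_N,\chi_N)$, the double Petersson pairing
of \eqref{eq:main} with $f$ and $h$ converges absolutely and equals
$\langle\widehat\theta(f),\widehat\theta(h)\rangle$, where
\[
 \widehat\theta(f)=\int_{H_N\backslash\HH}
       \Pstd(\tau)\overline{f(\tau)}\,v^{3/2}\,\frac{du\,dv}{v^2}.
\]
\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{subsec:full}. Its main
arithmetic inputs are the Gross--Kohnen--Zagier theorem and Zhu's
formula for nonsingular $T$. Both are also inputs in \cite{Du}.
No result proved in \cite{Du} is assumed.

\subsection*{Relation to arithmetic Siegel--Weil formulas}
The comparison of proper intersections with nonsingular Eisenstein
coefficients begins with Kudla \cite{Ku}. For Shimura curves,
Kudla--Rapoport--Yang \cite{KRY} obtain the full identity by treating
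common components through arithmetic adjunction. On $X_0(N)$,
Du--Yang \cite{DY} prove genus-one modularity at squarefree level, and
Sankaran--Shi--Yang \cite{SSY} treat genus-two degrees at odd
squarefree level. Zhu proves the nonsingular identities at all levels
\cite{Zhu1} and studies the singular terms in \cite{Zhu2}. The Epstein
correction, which does not appear in the constant terms of
\cite{SSY,Zhu2}, was found in \cite{Du}. We use none of these earlier
evaluations of singular terms.

The proof in \cite{Du} follows the plan of \cite{KRY}. It calculates
differents, conductors and contacts of CM branches at every prime,
regularizes the star products at CM points and cusps, and matches the
results with local Whittaker functions. Our argument replaces all of
these steps. Two other recent papers concern different statements:
Chen--Zhu \cite{CZ} treat arithmetic degrees on a product of modular
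curves, and Du \cite{Du2} treats heights of cuspidal theta lifts.

\subsection*{Positive Fourier support}
Let $\calM_N$ be the space of continuous vector-valued modular forms
of weight $3/2$ and moderate growth for the Weil representation
attached to $X_0(N)$. Its elements need not satisfy any differential
equation.

\begin{theorem}[Vanishing outside one square class]\label{thm:rigid}
Let $f_0$ be the zero component of an element of $\calM_N$, and let
$m$ be a positive integer. Suppose that the $n$th Fourier coefficient
of $f_0$ vanishes identically for every $n>0$ such that $mn$ is not a
square. Then $f_0=0$.
\end{theorem}

Nothing is assumed about the nonpositive coefficients. They are
controlled by the equidistribution of closed horocycles. The remaining
square class is excluded at a prime that ramifies in $\Q(\sqrt{-mN})$.
We apply the theorem to each positive row of the difference between
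the two sides of \eqref{eq:main}.

\subsection*{Cusp heights and singular coefficients}
Two further observations give the other parts of
Theorem~\ref{thm:main}. First, an arithmetic class is determined by
its Jacobian class, its curvature, and its heights along the cusps.
Every $\Zh(t,v)$ has height zero along every cusp. Modularity of
$\Pstd$ therefore needs no vertical or Hodge intersection formula.

Second, we deduce the singular cases of \eqref{eq:ASW} from
\eqref{eq:main}, reversing the order of \cite{KRY,Du}. After a
constant change of metric, $\Zh(0,v)$ tends to the modified Hodge
class as $v\to\infty$. The singular Eisenstein coefficients have so
simple a dependence on $y$ that this limit identifies them.

\subsection*{Relation to earlier vanishing arguments}
Modularity has often been used to avoid difficult coefficients, for
example in \cite{GZ,GKZ,BY,YZZ} and in the global proofs of local
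identities \cite{WZ,Li}. The relevance of forms supported on square
classes goes back to Kudla \cite{Ku}. Du discusses that route, but
notes that it would require holomorphy of the residual and a
classification at the exact level. He proves instead that positive
coefficients determine the pairing with holomorphic cusp forms.
Lemma~\ref{lem:positive} shows that they determine the form itself.

For holomorphic forms, the antecedents of Theorem~\ref{thm:rigid} are
Vign\'eras' theorem \cite{Vi}, Bruinier's proof of it by twisting
\cite{Br}, and Skoruppa's vanishing theorem for Jacobi forms of weight
one \cite{Sk}. The use of a leading Taylor coefficient comes from
\cite[Section~3]{EZ}. The cusp expansions that we reprove in
Section~\ref{subsec:cusp} are known \cite{BF,DY,Du}. From \cite{Du} we
also take the observation that the standard classes have zero cusp
heights, and the device of scaling both imaginary parts in a proper
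product.

\subsection*{Organization}
Section~\ref{sec:input} gives the definitions and cited results.
Section~\ref{sec:vanishing} proves Theorem~\ref{thm:rigid} and uses no
geometry. Section~\ref{sec:modularity} proves convergence and
modularity. Section~\ref{sec:comparison} proves the doubling identity
and derives the singular coefficients from it.

\section{The lattice and the arithmetic input}\label{sec:input}

\subsection{The Weil representation and Jacobi forms}
Write a trace-zero matrix as
\[
 \lambda=\begin{pmatrix}\lambda_2&-\lambda_1/N\\
                        \lambda_3&-\lambda_2\end{pmatrix},
 \qquad Q(\lambda)=N\det\lambda=\lambda_1\lambda_3-N\lambda_2^2.
\]
Let $B$ be the bilinear form with $B(\lambda,\lambda)=2Q(\lambda)$,
and let $L$ be the lattice where all $\lambda_i\in\Z$. Its
discriminant module is $\Z/2N\Z$ with $Q(r)=-r^2/4N$. Let $\rho$ be
the unitary Weil representation of $\Mp_2(\Z)$ on $\C[\Z/2N\Z]$, in
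which the unit translation multiplies $e_r$ by $e(-r^2/4N)$. Elements
above $\Gamma(4N)$ act by $\pm1$, and $H_N$ acts on $e_0$ by the
multiplier $\chi_N$.

A function on $\HH$ has \emph{moderate growth} if it is
$O((v+v^{-1})^A)$ for some $A$. The space $\calM_N$ consists of the
continuous functions $\mathbf f=(f_r)$ of moderate growth with
$\mathbf f|_{3/2}\gamma=\rho(\gamma)\mathbf f$ for all
$\gamma\in\Mp_2(\Z)$. Given this transformation law, growth need only
be checked for $v\geq1/2$. An \emph{exponent} of a function periodic
in $u$ is a number $t$ such that its coefficient of $e(tu)$ is not
identically zero in $v$.

For any vector-valued function $\mathbf f$, put
\[
 \phi_{\mathbf f}(\tau,w)=\sum_{x\in\Z}f_x(\tau)\,e(x^2\tau/4N+xw).
\]
This function is entire in $w$ and satisfies
\begin{equation}\label{eq:elliptic}
 \phi(\tau,w+k\tau+l)=e(-Nk^2\tau-2Nkw)\,\phi(\tau,w)
                                        \qquad(k,l\in\Z).
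\end{equation}
For $\gamma$ above $\sm abcd$, the relation
$\mathbf f|_{3/2}\gamma=\rho(\gamma)\mathbf f$ is equivalent to
\begin{equation}\label{eq:jacobi}
 \phi\Bigl(\frac{a\tau+b}{c\tau+d},\frac w{c\tau+d}\Bigr)
   =(c\tau+d)^2e\Bigl(\frac{Ncw^2}{c\tau+d}\Bigr)\phi(\tau,w).
\end{equation}
This is the theta decomposition of \cite[Section~5]{EZ}, in which
holomorphy in $\tau$ plays no part.

\subsection{The integral model and the arithmetic pairing}
\label{subsec:model}
Let $\calX=\calX_0(N)$ be the proper regular stack over $\Z$ that
compactifies the moduli of cyclic $N$-isogenies $\pi:E\to E'$
\cite{KM,Ces}. We use the following standard facts
\cite[Chapters~10 and~13]{KM}; see also \cite[Section~1]{Ed} and
\cite[Section~5]{CNS}.
\begin{itemize}
\item[(G1)] The cuspidal locus is a disjoint union of horizontal
divisors $P_c$, indexed by $c\mid N$. The complex points of $P_c$ are
the cusps $a/c$ with $\gcd(a,c)=1$, of width $\kappa_c=N/\gcd(N,c^2)$.
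\item[(G2)] If $n=v_p(N)\geq0$, the fibre at $p$ has reduced components
$\calX_{p,k}$, $0\leq k\leq n$, of multiplicities
$\varphi(p^{\min(k,n-k)})$. The divisor $P_c$ meets only
$\calX_{p,v_p(c)}$.
\item[(G3)] Away from the cusps, $\calX_{p,k}$ parametrizes the
isogenies whose $p$-part is $p^{\min(k,n-k)}$ times an iterate of
Frobenius (for $2k\geq n$) or of Verschiebung (for $2k\leq n$).
\end{itemize}

For $t>0$, the stack $\calZ(t)$ classifies $\pi$ together with an
isogeny $j:E\to E'$ of degree $t$ such that $\pi^\vee j+j^\vee\pi=0$.
It is finite and unramified over $\calX$, is \'etale locally a disjoint
union of Cartier divisors, and misses the cusps. The fibre product
$\calZ(m)\times_\calX\calZ(n)$ is the disjoint union of the stacks
$\calZ(T)$ on which the two isogenies have Gram matrix
$T=\sm m{r/2}{r/2}n$. For $\det T\ne0$, the stack $\calZ(T)$ is empty
unless $T>0$, and is then zero-dimensional
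\cite[Section~4.3]{Zhu1}.

On $X=\calX(\C)$ write $z=x+iY$ and $\mu=dx\,dY/Y^2$. All integrals
and degrees carry stack weights, so $\int_X$ is half the integral over
a fundamental domain for $\Gamma_0(N)$. Functions and densities on $X$
are taken invariant under $z\mapsto-\bar z$, and smoothness is meant
in orbifold charts. Put $dd^c=\frac i{2\pi}\partial\bar\partial$.

A \emph{smooth class} $\alpha$ is represented by a pair $(D,g)$, where
$D$ is a divisor with complex coefficients and
$\curv\alpha=dd^cg+\delta_D$ is smooth. Pairs are taken modulo the span
of the $(\dv f,-\log|f|^2)$. Write $\fa(f)=(0,f)$ and
$\deg\alpha=\int_X\curv\alpha$. Subtracting a multiple of a cusp from
$D_\Q$ gives a class $[\alpha]$ in the finite-dimensional space
$J=J_0(N)(\Q)\otimes\C$. By Manin--Drinfeld, $[\alpha]=0$ if $D_\Q$ is
cuspidal. The pairing is
\begin{equation}\label{eq:pairing}
 \langle(D,g),\alpha\rangle=h_D(\alpha)+\frac12\int_Xg\curv\alpha.
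\end{equation}
Here $h_D$ is the height along $D$. If $\alpha=(D',g')$ and $D'$ meets
$D$ properly, then $h_D(\alpha)=(D\cdot D')_{\rm fin}+\frac12g'(D(\C))$.

The classes $\fa(f)$ have finite codimension among the smooth classes.
Completing this subspace in the Sobolev space $H^1(X)$ gives the
Hilbert space $\mathscr H$. The pairing extends continuously to
$\mathscr H$, and gives the generalized intersection numbers of
\cite{Bost,Kuhn}. For smooth $\alpha$, formula \eqref{eq:pairing}
remains valid when an element of $H^1(X)$ is added to $g$.

\subsection{The standard coefficients}\label{subsec:standard}
Put $\beta_s(a)=\int_1^\infty e^{-ab}b^{-s}\,db$ and
\begin{gather*}
 h_z=\frac1{\sqrt N\,Y}\begin{pmatrix}-x&|z|^2\\-1&x\end{pmatrix},
 \qquad R(\lambda,z)=\tfrac12B(\lambda,h_z)^2-2Q(\lambda),\\
 k(\lambda,v)=e^{-2\pi vR(\lambda,z)},\qquad
 \omega(\lambda,v)=\Bigl(vB(\lambda,h_z)^2-\frac1{2\pi}\Bigr)
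                               k(\lambda,v)\,\mu,\\
 \Xi_t(v)=\sum_{0\ne\lambda\in L,\ Q(\lambda)=t}
                        \beta_1(2\pi vR(\lambda,z)).
\end{gather*}
If $Q(\lambda)=t>0$, then $R(\lambda,z)=2t\sinh^2d(z,z_\lambda)$ for a
point $z_\lambda\in\HH$, and $\calZ(t)$ pulls back to the divisor
$\sum_{Q(\lambda)=t}[z_\lambda]$ on $\HH$. Kudla's Green equation
\cite{Ku} is
\begin{equation}\label{eq:green}
 dd^c\beta_1(2\pi vR(\lambda,z))+\delta_{z_\lambda}=\omega(\lambda,v)
                                             \qquad(\lambda\ne0),
\end{equation}
with no point mass when $Q(\lambda)\leq0$. The Kudla--Millson series
\[
 \Theta_r(\tau)=\sum_{\lambda\in L+r}\omega(\lambda,v)q^{Q(\lambda)}
\]
form a vector of weight $3/2$ and type $\rho$ \cite{KMi}.

Let $\delta_c=\gcd(c,N/c)$, and define $D_t(v)=\sum_cg_c(t,v)P_c$ by
\[
 g_c(t,v)=\frac{\sqrt N}{2\pi\delta_c\sqrt v}\cdot
 \begin{cases}
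  1,&t=0,\\
  \beta_{3/2}(4\pi|t|v),&t=-Nj^2/\delta_c^2,\ j\in\Z_{>0},\\
  0,&\text{otherwise}.
 \end{cases}
\]
Put $d_0=\deg D_0(1)$. Give a modular form $f$ of weight $k$ the norm
$\|f\|^2=|f|^2(c_HY)^k$, where $c_H^2=4\pi e^{-\gamma_E}$ and
$\gamma_E$ is Euler's constant. Let $H$ be minus the sum of the
metrized Hodge bundles of $E$ and $E'$. The discriminant $\Delta$
vanishes only along the cusps, so $H$ is represented by a cuspidal
divisor with Green function
\begin{equation}\label{eq:gH}
 g_H(z)=\tfrac1{12}\log\|\Delta\|^2(z)+\tfrac1{12}\log\|\Delta\|^2(Nz).
\end{equation}
Its curvature is $\omega(0,v)=-\mu/2\pi$, and $\deg H=-2\fc$. It
belongs to $\mathscr H$ because $\log Y$ has finite Dirichlet integral
at a cusp.

\begin{definition}[Standard classes and corrected degrees]
Set $\Zh(t,v)=(\calZ(t),\Xi_t(v))$ for $t>0$, set
$\Zh(t,v)=(D_t(v),\Xi_t(v))$ for $t<0$, and set
\[
 \Zh(0,v)=H+(D_0(v),\Xi_0(v))-\fa(\log v).
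\]
For a pair $\boldsymbol\lambda=(\lambda,\lambda')$ and
$y=\diag(v_1,v_2)$, let
\[
 \nu^o(\boldsymbol\lambda,y)
  =k(\lambda,v_1)\omega(\lambda',v_2)+k(\lambda',v_2)\omega(\lambda,v_1).
\]
For general $y=gg^t$, let
$\nu^o(\boldsymbol\lambda,y)=\nu^o(\boldsymbol\lambda g,1_2)$.
For nonsingular $T$, put
\[
 \Acorr(T,y)=\widehat{\deg}\,\calZ(T)+\frac12\int_X
   \sum_{\substack{\boldsymbol\lambda\in L^2\\
            \frac12B(\boldsymbol\lambda,\boldsymbol\lambda)=T}}
   \int_1^\infty\nu^o(\boldsymbol\lambda,by)\,\frac{db}b.
\]
If $T=t\,\mathbf a\mathbf a^t$ with $t\ne0$ and $\mathbf a\in\Z^2$
primitive, write $v_*=\mathbf a^ty\mathbf a$ and $v_\perp=\det(y)/v_*$.
Put
\[
 \Acorr(T,y)=\langle\Zh(t,v_*),H\rangle
                      -\tfrac12\log v_\perp\,\deg\Zh(t,v_*).
\]
Finally, let $\calZ_y(s)$ be the meromorphic continuation of
$\sum_{0\ne\mathbf n\in\Z^2}(\mathbf n^ty\mathbf n)^{-s}$, and put
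\[
 \Acorr(0,y)=\langle H,H\rangle-\tfrac12\log\det(y)\deg H
                              -\tfrac12d_0\calZ_y(1/2).
\]
\end{definition}

\subsection{The Eisenstein series and the cited theorems}
\label{subsec:eis}
Let $\calE_N(Z,s)$ be the incoherent genus-two Siegel Eisenstein
series, summed over cosets of the full rational Siegel parabolic. Its
finite section is the standard section attached to $1_{\widehat L^2}$.
Its archimedean section has weight $3/2$ and value one at the identity.
With $y=\operatorname{Im}Z$ and $\operatorname{Re}s>3/2$, it has the form
\begin{equation}\label{eq:eis}
 \calE_N(Z,s)=\det(y)^{s/2}\sum_{(C,D)}
       \varepsilon(C,D)\det(CZ+D)^{-3/2}|\det(CZ+D)|^{-s}.
\end{equation}
The sum is over classes of coprime symmetric pairs. The numbers
$\varepsilon(C,D)$ are independent of $Z$ and $s$, and the summand
with $C=0$ is $1$. The substitutions $Z\mapsto Z+S$ and
$Z\mapsto gZg^t$, for $S\in\Sym_2(\Z)$ and $g\in\SL_2(\Z)$, permute
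the summands and preserve the rank of $C$. We write $q^T=e(\tr TZ)$.

The series continues meromorphically, and is holomorphic and zero at
$s=0$ \cite{Ku}. Near $s=0$ its lift to the metaplectic group has
uniform moderate growth \cite{MW}. The map from Schwartz functions to
standard sections is equivariant for the maximal compact subgroup.
Hence the series attached to $1_{\widehat L}\otimes1_{\widehat L+r}$,
restricted to $\diag(\tau_1,\tau_2)$, form a vector of type $\rho$ in
$\tau_2$. The same holds with the variables exchanged. Thus:
\begin{itemize}
\item[(E)] In either variable, $\calE_N'(\diag(\tau_1,\tau_2))$ is the
zero component of an element of $\calM_N$. This element depends
continuously on the other variable, with locally uniform growth.
\end{itemize}

\begin{theorem}[{Gross--Kohnen--Zagier, Borcherds;
\cite{GKZ}, \cite[Theorem~4.5]{Bor}}]\label{thm:GKZ}
The series $\sum_{t>0}[\calZ(t)]q^t$ is the zero component $G_0$ of a
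holomorphic form $(G_r)\in\calM_N\otimes J$.
\end{theorem}

\begin{theorem}[{Zhu; \cite[Theorem~1.2.1]{Zhu1}}]\label{thm:Zhu}
For every $N\geq1$, identity \eqref{eq:ASW} holds when $\det T\ne0$.
\end{theorem}

The archimedean part of Theorem~\ref{thm:Zhu} comes from \cite{GS} and
\cite[Theorem~4.10]{SSY}. As in \cite{Du}, we normalize $R$ as in
\cite{Ku,GS,DY}. The formula displayed for $R$ in \cite{SSY} differs
by a factor $2$; the normalization here is the one for which
\eqref{eq:green} holds.

\section{Fourier support and vanishing}\label{sec:vanishing}

Write $n(x)=\sm1x01$.

\subsection{Forms without positive exponents}

\begin{lemma}[Determination by positive coefficients]\label{lem:positive}
Let $f:\HH\to\C$ be continuous, of moderate growth, and invariant in
weight $3/2$ under a subgroup of finite index in $\Mp_2(\Z)$. If $f$
has no positive exponent, then $f=0$.
\end{lemma}
\begin{proof}
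The function $\Psi=v^{12}f^8\overline\Delta$ is invariant under a
subgroup $\Gamma\ni-1$ of finite index in $\SL_2(\Z)$, and tends to
zero at every cusp. All its exponents are strictly negative. Write
$\Psi_t(v)$ for its coefficient of $e(tu)$, and let $h$ be the width
of $\Gamma$ at infinity. Using the invariant probability measure,
define
\[
 m(x)=\int_{\Gamma\backslash\SL_2(\R)}
                 \Psi(g\,n(x)i)\,\overline{\Psi(gi)}\,dg.
\]
Long closed horocycles equidistribute in $\Gamma\backslash\SL_2(\R)$
\cite{Sa}. Therefore
\[
 m(x)=\lim_{v\to0}\frac1h\int_0^h
          \Psi(u+vx+iv)\overline{\Psi(u+iv)}\,du
     =\lim_{v\to0}\sum_{t<0}|\Psi_t(v)|^2e(tvx).
\]
By L\'evy's continuity theorem, the continuous function $m$ is the
Fourier transform of a finite positive measure on $(-\infty,0]$.

On the other hand, $m(x)$ depends only on the double coset
$\SO(2)n(x)\SO(2)$. This double coset contains $n(-x)$, since $i+x$
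and $i-x$ are equidistant from $i$. Thus $m$ is even, and the measure
is concentrated at $0$. It follows that $m$ is constant, so
\[
 \int|\Psi(g\,n(x)i)-\Psi(gi)|^2\,dg=2m(0)-2\operatorname{Re}m(x)=0.
\]
Hence $\Psi$ is independent of $u$. As $0$ is not an exponent,
$\Psi=0$. Since $\Delta$ has no zeros, $f=0$.
\end{proof}

\subsection{Omitted residue classes at level one}

\begin{lemma}[A ramified quadratic condition]\label{lem:ramified}
Let $f$ be continuous and modular of integral weight $k\ne0$ for
$\SL_2(\Z)$. Let $\chi$ be a primitive quadratic character whose
conductor $M>1$ is a power of a prime $p$. If $\chi$ is constant on
the exponents of $f$ prime to $p$, then $f=0$.
\end{lemma}
\begin{proof}
The function $g(\tau)=f(\tau/M)$ is modular for the matrices with
upper right entry divisible by $M$. Its translates span a
finite-dimensional representation of $\SL_2(\Z/M\Z)$, in which $g$ is
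fixed by the lower triangular subgroup. Choose an invariant inner
product. The matrices whose upper right entry is a unit form a single
double coset of this subgroup. Hence $(g|n(b),g)$ has the same value
for all units $b$.

Write $g=\sum_{a\bmod M}g_a$, where $g_a|n(1)=e(a/M)g_a$. The $g_a$
are orthogonal, and $g_a$ collects the exponents of $f$ congruent to
$a$. With $\mathfrak g(\chi)\ne0$ the Gauss sum,
\[
 0=\sum_{b\bmod M}\chi(b)\,(g|n(b),g)
  =\mathfrak g(\chi)\sum_{a\bmod M}\chi(a)\|g_a\|^2.
\]
The nonzero terms in the last sum all have the same sign. Thus $g_a=0$
for $p\nmid a$, and $f$ is invariant under $n(1/p)$.

The stabilizer of $f$ in $\SL_2(\R)$ is a closed subgroup containing
$n(1/p)\sm10{-1}1$. This element is elliptic of infinite order,
because its trace $2-1/p$ is not an algebraic integer. The Lie algebra
of the stabilizer is therefore nonzero. It is stable under $\SL_2(\Z)$,
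so it is all of $\mathfrak{sl}_2(\R)$. Invariance in weight $k\ne0$
under the rotations about each point now gives $f=0$.
\end{proof}

\subsection{Support in one square class}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $\mathbf f\in\calM_N$ have zero component $f_0$. After an
orthogonal projection, which does not change $f_0$, we may assume that
$\mathbf f$ takes values in the span $W$ of the vectors
$\rho(\gamma)e_0$. Put $\phi=\phi_{\mathbf f}$.

\emph{Every exponent of $\mathbf f$ is $m$ times a rational square.}
Fix a prime $\ell\nmid2Nm$. Let $\Pi$ be the operator that retains the
exponents $t\in\frac1{4N}\Z$ for which $mt$ is a quadratic nonresidue
modulo $\ell$. It is a linear combination of translations by multiples
of $4N/\ell$. Thus $\Pi\mathbf f$ has moderate growth and takes values
in $W$.

The coefficient of $e(nu+xw)$ in $\phi$ comes from the exponent
$t=n-x^2/4N$, whose residue modulo $\ell$ depends only on those of $n$
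and $x$. Consequently $\phi_{\Pi\mathbf f}$ is a linear combination of
the functions $\phi(\tau+\alpha,w+\beta)$ with
$\alpha,\beta\in\ell^{-1}\Z$. Each of these satisfies
\eqref{eq:jacobi} for the group
\[
 \Gamma_\ell=\bigl\{\sm abcd\in\SL_2(\Z):
                \ell^2\mid c,\ a\equiv d\equiv1\ (\mathrm{mod}\ \ell)\bigr\}.
\]
Indeed, $n(\alpha)$ normalizes $\Gamma_\ell$. Moreover, by
\eqref{eq:elliptic} and \eqref{eq:jacobi}, an element of $\Gamma_\ell$
transforms $\phi(\tau,w+\beta)$ into
$e(-Ncd\beta^2)\phi(\tau,w+d\beta)=\phi(\tau,w+\beta)$.

It follows that $\Pi\mathbf f|_{3/2}\gamma=\rho(\gamma)\Pi\mathbf f$
for $\gamma$ above $\Gamma_\ell$. The zero component $\Pi f_0$ has no
positive exponent, so it vanishes by Lemma~\ref{lem:positive}. Hence
$\Pi\mathbf f$ is orthogonal to $\rho(\gamma)^{-1}e_0$ for all these
$\gamma$. Such vectors span $W$, since $\Gamma_\ell$ surjects onto
$\SL_2(\Z/4N\Z)$. Thus $\Pi\mathbf f=0$. A rational nonsquare is a
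nonresidue modulo infinitely many primes, so the claim follows.

\emph{The last square class.}
Suppose $\phi\ne0$, and write $\phi(\tau,w)=f(\tau)w^j+O(w^{j+1})$
with $f$ not identically zero. By \eqref{eq:jacobi}, $f$ is modular of
weight $2+j$ for $\SL_2(\Z)$. Its exponents are integers of the form
$ma^2+x^2/4N$ with $a\in\Q$. Each is $m$ times a norm from
$K=\Q(\sqrt{-mN})$. Choose a prime $p$ ramified in $K$. The norm
residue character $\chi_p$ of $K$ at $p$ restricts on $\Z_p^\times$ to
a primitive quadratic character of $p$-power conductor. It has the
constant value $\chi_p(m)$ on the exponents of $f$ prime to $p$.
Lemma~\ref{lem:ramified} gives $f=0$, a contradiction. Hence $\phi=0$
and $f_0=0$.
\end{proof}

\section{Cusp heights and the modular family}\label{sec:modularity}

\subsection{Expansions at a cusp}\label{subsec:cusp}
Replacing $z$ by $\gamma z$, for $\gamma\in\SL_2(\Z)$, replaces $L$ by
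$\gamma^{-1}L\gamma$. With $w=\lambda_1-2N\lambda_2x+N\lambda_3x^2$ and
$b=\lambda_2-\lambda_3x$, one has
\begin{equation}\label{eq:coordinates}
 \begin{gathered}
 Q=\lambda_3w-Nb^2,\qquad
 B(\lambda,h_z)^2=\frac{(w+N\lambda_3Y^2)^2}{NY^2},\\
 R+Q=\frac{w^2}{2NY^2}+Nb^2+\frac{N\lambda_3^2Y^2}2.
 \end{gathered}
\end{equation}
Let $\mathscr F$ be the completion of the smooth two-forms on $X$ in
the norm
\[
 \|\eta\|_{\mathscr F}=\sup_z\Bigl(|(\eta/\mu)(z)|
            \max_{\gamma\in\SL_2(\Z)}\operatorname{Im}\gamma z\Bigr).
\]

\begin{lemma}[The curvature series]\label{lem:theta}
Each $\Theta_r(\tau)$ is a smooth form on $X$. The map
$\tau\mapsto\Theta_r(\tau)\in\mathscr F$ is smooth, and
$\|\Theta_r(\tau)\|_{\mathscr F}\ll v^{3/2}$ for $v\geq1/2$.
\end{lemma}
\begin{proof}
It suffices to work in $|x|\leq1/2$, $Y\geq1/2$ for finitely many
$\gamma$. Each $\gamma^{-1}(L+r)\gamma$ is a finite union of rational
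cosets of a lattice $M\Z^3$. Put $A=v/NY^2$. The Fourier transform in
$w$ of $(A(w+N\lambda_3Y^2)^2-\frac1{2\pi})e^{-\pi Aw^2}e(u\lambda_3w)$,
at the frequency $l$, is
\[
 -A^{-3/2}(l-\lambda_3\bar\tau)^2e^{-\pi(l-\lambda_3u)^2/A}.
\]
Poisson summation in $\lambda_1$ therefore writes the contribution of
one coset to $\Theta_r/\mu$ as
\[
 \frac{A^{-3/2}}M\sum_{l\in M^{-1}\Z}\ \sum_{\lambda_2,\lambda_3}
   \epsilon\,(l-\lambda_3\bar\tau)^2
   e^{-\pi|l-\lambda_3\tau|^2/A-2\pi Nvb^2},
\]
where $\epsilon$ is $e(\cdot)$ of a real polynomial in
$u,x,l,\lambda_2,\lambda_3$. The terms with $l=\lambda_3=0$ vanish.
Hence the sum and all its derivatives in $\tau$ and $z$ are
$O(e^{-\varepsilon Y^2})$, locally uniformly in $\tau$. This proves
both smoothness assertions. For $v\geq1/2$ the sum over $\lambda_2$ is
bounded. The inequality $e^{-\pi a}\ll a^{-3}$ then gives the bound
$A^{3/2}\sum_{(l,\lambda_3)\ne0}|l-\lambda_3\tau|^{-4}\ll v^{3/2}Y^{-3}$.
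\end{proof}

Now take $\gamma$ with first column $(a,c)^t$, where $c\mid N$. The
local parameter at this cusp is $q_c=e(z/\kappa_c)$, so that
$-\log|q_c|^2=4\pi Y/\kappa_c$. In a sum of $\beta_1$, $k$ or $\omega$
over $Q(\lambda)=t$, formula \eqref{eq:coordinates} shows that
\begin{equation}\label{eq:tail}
 \text{the terms with $\lambda_3\ne0$ contribute }
                    O(e^{-\varepsilon vY^2}).
\end{equation}
This holds for $Y$ large and $v$ bounded below, in absolute value and
with derivatives.

\begin{lemma}[Zero cusp heights]\label{lem:cusp}
For every $t\in\Z$, the class $\Zh(t,v)$ is smooth, its curvature is
the coefficient of $q^t$ in $\Theta_0$, and $h_{P_c}(\Zh(t,v))=0$ for
all $c\mid N$.
\end{lemma}
\begin{proof}
Represent $H$ as in \eqref{eq:gH}. The divisor of $\Zh(t,v)$ is then
cuspidal or disjoint from the cusps. We first show that its Green
function has the expansion
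\begin{equation}\label{eq:regular}
 -m_c\log|q_c|^2+o(1),
\end{equation}
where $m_c$ is the multiplicity of $P_c$ in that divisor.

By \eqref{eq:tail}, only vectors with $\lambda_3=0$ matter. They have
$Q=-N\lambda_2^2$, which settles $t>0$. The primitive isotropic vector
of $L$ at this cusp is $\lambda_0=\sm{-a}{a^2/c}{-c}{a}$. It has
$B(\lambda_0,L)=\delta_c\Z$, so
$(L\cap\lambda_0^\perp)/\Z\lambda_0$ has discriminant $2N/\delta_c^2$.
Thus, on the part of $\gamma^{-1}L\gamma$ with $\lambda_3=0$, the
coordinate $\lambda_2$ runs over $\delta_c^{-1}\Z$. For each
$\lambda_2$, the coordinate $w$ runs over a coset of $(N/c)\Z$.

For $t=-N\lambda_2^2<0$, the summand
$\beta_1(\pi vw^2/NY^2+4\pi v|t|)$ is a Schwartz function of $w/Y$.
Poisson summation, for both signs of $\lambda_2$, gives
\[
 \Xi_t(v)=\frac{2cY}{\sqrt{Nv}}\beta_{3/2}(4\pi|t|v)+o(1).
\]
This is \eqref{eq:regular}, since $c\kappa_c=N/\delta_c$. For the other
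negative $t$ there is no vector with $\lambda_3=0$.

For $t=0$, put $\xi=cY/\sqrt{Nv}$. The vectors with $\lambda_3=0$
contribute
\begin{equation}\label{eq:profile}
 S(\xi)=\sum_{j\ne0}\beta_1(\pi j^2/\xi^2)
       =2\xi-2\log\xi+\gamma_E-\log4\pi+o(1).
\end{equation}
The expansion is the sum of the residues of the Mellin integrand
$2\zeta(2s)\Gamma(s)s^{-1}(\xi^2/\pi)^s$ at $s=1/2$ and $s=0$. Next,
$\diag(N,1)\gamma\in\SL_2(\Z)\sm c*0{N/c}$. Apart from the linear term
in $Y$ given by its divisor, $g_H-\log v$ is therefore
\[
 \log(c_HY)+\log(c_Hc^2Y/N)-\log v+o(1)
       =2\log\xi-\gamma_E+\log4\pi+o(1).
\]
Adding \eqref{eq:profile} proves \eqref{eq:regular} for $t=0$.

Away from the cusps, the curvature is given by \eqref{eq:green}, with
$H$ supplying the term $\lambda=0$. It extends smoothly by
Lemma~\ref{lem:theta}. A bounded harmonic function on a punctured disc
extends, so the remainder in \eqref{eq:regular} is smooth.

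Finally, add $(m_c/\kappa_c)(\dv j,-\log|j|^2)$, where $j$ is now the
$j$-invariant of $E$. Its polar divisor is $\sum_{c'}\kappa_{c'}P_{c'}$,
and its zero divisor misses the cusps. By (G1), the new divisor is
disjoint from $P_c$. By \eqref{eq:regular}, the new Green function
vanishes on $P_c(\C)$. The height is therefore zero.
\end{proof}

\begin{lemma}[The limit of the zero coefficient]\label{lem:limit}
As $v\to\infty$, one has $\Zh(0,v)+\fa(\log v)\to H$ in $\mathscr H$.
\end{lemma}
\begin{proof}
Choose a smooth class $(D_0(1),g)$ with $g=2cY/\sqrt N$ near each cusp
of denominator $c$. It suffices to prove that
$f_v=\Xi_0(v)-v^{-1/2}g$ tends to zero in $H^1(X)$. It tends to zero
in $C^1$ on compact subsets of the open curve. Near a cusp it equals
$S(\xi)-2\xi$, up to the error \eqref{eq:tail}. Comparing a Gaussian
sum with its integral gives
\[
 |S'(\xi)-2|=\frac2\xi\Bigl|\sum_{j\ne0}e^{-\pi j^2/\xi^2}-\xi\Bigr|
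       \leq2\min(1,\xi^{-1}).
\]
The right side is square integrable. Hence the Dirichlet integral of
$f_v$ is $O(v^{-1/2})$, and the Poincar\'e inequality finishes the proof.
\end{proof}

\subsection{Recovering a class from the cusps}
Let $\mathscr V$ be the span of $\fa(1)$ and the classes $(D,0)$ with
$D$ vertical. It is the kernel of $\alpha\mapsto([\alpha],\curv\alpha)$.
Indeed, an element of that kernel has a vertical representative, whose
Green function is harmonic and so constant.

\begin{proposition}[Determination by cusp heights]\label{prop:recover}
There is a continuous linear map $\iota:J\oplus\mathscr F\to\mathscr H$
such that $\iota([\alpha],\curv\alpha)=\alpha$ for every smooth class
$\alpha$ with height zero along all the $P_c$.
\end{proposition}
\begin{proof}
We first show that $\mathbf h=(h_{P_c})_{c\mid N}$ is injective on
$\mathscr V$. Since $(\dv p,0)=\fa(2\log p)$, every element of
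$\mathscr V$ has the form
\[
 \beta=\fa(b)+\sum_{p^n\Vert N}\sum_{k=0}^n
             b_{p,k}\,\varphi(p^{\min(k,n-k)})\,(\calX_{p,k},0).
\]
By (G2),
\[
 h_{P_c}(\beta)=\deg P_c\cdot
          \Bigl(\frac b2+\sum_{p\mid N}b_{p,v_p(c)}\log p\Bigr).
\]
Suppose this vanishes for all $c$. Varying $v_p(c)$ alone shows that
$b_{p,k}=b_p$ is independent of $k$. Then
$\beta=\fa(b+2\sum_pb_p\log p)=0$. Choose a linear left inverse
$\sigma$ of $\mathbf h|_{\mathscr V}$.

Fix a smooth positive form $\mu_0$ of mass one. Choose smooth classes
$\alpha_0(G,d)$, linear in $(G,d)\in J\oplus\C$, with Jacobian class
$G$ and curvature $d\mu_0$. For a smooth form $\eta$ of mass $d$, put
\[
 \iota_1(G,\eta)=\alpha_0(G,d)+\fa(f_\eta),\qquad
 dd^cf_\eta=\eta-d\mu_0,\qquad\int_Xf_\eta\mu_0=0.
\]
Hardy's inequality in the cusps gives $\int_X|f|\mu\ll\|f\|_{H^1}$.
Thus $\mathscr F$ maps continuously to $H^{-1}(X)$, and $\iota_1$ is
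bounded. So is $\mathbf h\circ\iota_1$, by \eqref{eq:pairing} for
$D=P_c$, since a Green function for $P_c$ is $O(Y)$. Hence
$\iota=\iota_1-\sigma\circ\mathbf h\circ\iota_1$ extends continuously.

If $\mathbf h(\alpha)=0$, put $\alpha_1=\iota_1([\alpha],\curv\alpha)$.
Then $\alpha-\alpha_1\in\mathscr V$, so
$\alpha-\alpha_1=\sigma\mathbf h(\alpha-\alpha_1)=-\sigma\mathbf h(\alpha_1)$.
This is the required identity.
\end{proof}

\begin{proposition}[Modularity and strong convergence]\label{prop:modular}
The series $\Pstd$ converges absolutely and locally uniformly in
$\mathscr H$. Its sum is the zero component of a smooth
$\mathscr H$-valued form of weight $3/2$, type $\rho$ and moderate
growth.
\end{proposition}
\begin{proof}
Put $\Phi_r(\tau)=\iota(G_r(\tau),\Theta_r(\tau))$. By
Theorem~\ref{thm:GKZ} and Lemma~\ref{lem:theta}, the vector $(\Phi_r)$
is smooth, modular and of moderate growth. For $t\leq0$ the divisor of
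$\Zh(t,v)$ is cuspidal, so its Jacobian class is zero. By
Lemma~\ref{lem:cusp} and Proposition~\ref{prop:recover}, the $t$th
Fourier term of $\Phi_0$ is therefore $\Zh(t,v)q^t$ for every $t$. Two
integrations by parts in $u$ bound its norm by $O(t^{-2})$, locally
uniformly in $v$.
\end{proof}

\subsection{The explicit completion}\label{subsec:completion}
This subsection identifies $\Pstd$ with the auxiliary family
constructed in \cite{Du}. It is not needed for \eqref{eq:main} or
\eqref{eq:ASW}.

Let $\Delta_N$ be the Du--Yang form of weight $12\varphi(N)$, and put
$\widehat\Delta_N=(\psi(N)\varphi(N)P_N,-\log\|\Delta_N\|^2)$. Let
$E^{(1)}_N(\tau,s)$ be the genus-one analogue of $\calE_N$, and set
\[
 E^*(\tau,s)=-\frac s4\pi^{-s-1}\Gamma(s)\zeta(2s)
    \prod_{p\mid N}(1-p^{-2s})N^{(3s+1)/2}E_N^{(1)}(\tau,s-\tfrac12).
\]
Put $d_N=2E^*(\tau,1)/\varphi(N)$ and
$J_N=12\,\partial_sE^*(\tau,s)|_{s=1}$. For every $N$, the analytic
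identities \cite[Theorem~1.6]{DY} state that
\begin{equation}\label{eq:DY}
 \int_X\Theta_0=d_N,\qquad -\int_X\log\|\Delta_N\|\,\Theta_0=J_N.
\end{equation}
(In \cite{DY} both sides are twice as large. The integrals there carry
no stack weight, and the Eisenstein sum includes both rows $\pm(c,d)$.)
For $n=v_p(N)$, define functions $F^N_{p,k}$ as follows. If $n=0$, put
$F_{p,0}^N=d_N\log p$. Otherwise put
\[
 F^N_{p,0}=F^N_{p,n}=\frac{\log p}2\Bigl(d_N-(p-1)
      \sum_{1\leq i\leq n/2}d_{N/p^{2i}}\Bigr),\qquad
 F^N_{p,k}=F^{N/p^2}_{p,k-1}\quad(0<k<n).
\]
The completion $\Pcmp$ is the family with the coordinates
\begin{equation}\label{eq:completion}
 \begin{gathered}
 {[\Pcmp]}=G_0,\qquad\curv\Pcmp=\Theta_0,\\
 \langle\Pcmp,(\calX_{p,k},0)\rangle=F^N_{p,k},\qquad
 \langle\Pcmp,\widehat\Delta_N\rangle=J_N.
 \end{gathered}
\end{equation}
These coordinates determine it. An element of $\mathscr V$ orthogonal
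to all vertical divisors is a constant $\fa(b)$ by Zariski's lemma,
and $\deg\widehat\Delta_N\ne0$.

\begin{proposition}[Equality with the completion]\label{prop:completion}
One has $\Pstd=\Pcmp$.
\end{proposition}
\begin{proof}
The first two conditions in \eqref{eq:completion} have been proved for
$\Pstd$. The last follows coefficientwise from \eqref{eq:pairing},
Lemma~\ref{lem:cusp} and \eqref{eq:DY}. For the third, write
$I_k^N=\langle\Pstd,(\calX_{p,k},0)\rangle$. We claim that
\[
 I_k^N=I_{n-k}^N,\qquad I_k^N=I_{k-1}^{N/p^2}\quad(0<k<n).
\]
By Lemma~\ref{lem:positive}, it is enough to compare positive
coefficients. By (G3), the maps $\pi\mapsto\pi^\vee$ and
$\pi\mapsto p\pi$ identify the components in question. They also
identify the restrictions of $\calZ(t)$, by $j\mapsto j^\vee$ and
$j\mapsto j$ respectively. This proves the claim.

Put $h(k)=\min(k,n-k)$. Pairing with the full fibre at level
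$N/p^{2i}$ now gives
\[
 d_{N/p^{2i}}\log p=\sum_{h(k)\geq i}\varphi(p^{h(k)-i})I_k^N
                                      \qquad(0\leq i\leq n/2).
\]
Since $(p-1)\sum_{i=1}^h\varphi(p^{h-i})=\varphi(p^h)$ for $h\geq1$,
the interior terms cancel in the formula for $F^N_{p,0}$. Thus
$I_0^N=F_{p,0}^N$, and the other $k$ follow by induction on $n$.
\end{proof}

\section{Comparison with the Eisenstein derivative}\label{sec:comparison}

The Fourier series of the smooth periodic function $\calE_N'$ converges
absolutely. For $y=\diag(v_1,v_2)$, the coefficient of $q_1^mq_2^n$ in
\eqref{eq:main} is therefore the identity
\begin{equation}\label{eq:coefficient}
 \langle\Zh(m,v_1),\Zh(n,v_2)\rangle
      =\fc\sum_{r\in\Z}C'_{T_r}(y),\qquad
 T_r=\begin{pmatrix}m&r/2\\r/2&n\end{pmatrix}.
\end{equation}

\subsection{Proper products and the pointwise identity}

\begin{lemma}[Distinct CM fields]\label{lem:proper}
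Identity \eqref{eq:coefficient} holds if $m,n>0$ and $mn$ is not a
square.
\end{lemma}
\begin{proof}
Every $T_r$ is nonsingular. Thus $\calZ(m)$ and $\calZ(n)$ meet
properly, and their finite intersection number is
$I=\sum_r\widehat{\deg}\,\calZ(T_r)$. For $b\geq1$, put
$P(b)=\langle\Zh(m,bv_1),\Zh(n,bv_2)\rangle$. Below, $\lambda$ and
$\lambda'$ run over the vectors of $L$ of norms $m$ and $n$. By
\eqref{eq:pairing},
\begin{equation}\label{eq:P}
 P(b)-I=\frac12\Xi_n(bv_2)\bigl(\calZ(m)(\C)\bigr)
   +\frac12\int_X\Xi_m(bv_1)\sum_{\lambda'}\omega(\lambda',bv_2).
\end{equation}
Also $-b\,\partial_b\Zh(m,bv_1)=\fa(\sum_\lambda k(\lambda,bv_1))$,
and this sum is smooth on $X$ by \eqref{eq:tail}. Hence
\begin{equation}\label{eq:dP}
 -bP'(b)=\frac12\int_X\sum_{\lambda,\lambda'}
                       \nu^o((\lambda,\lambda'),by).
\end{equation}

The sets $\{z_\lambda\}$ and $\{z_{\lambda'}\}$ are disjoint finite
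unions of $\Gamma_0(N)$-orbits, so they are a positive distance apart.
It follows that
$2\pi(v_1R(\lambda,z)+v_2R(\lambda',z))\geq\varepsilon>0$ for all
$\lambda,\lambda',z$. Note that $\beta_1(ba)\leq e^{-(b-1)a}\beta_1(a)$.
Each term on the right of \eqref{eq:P} and \eqref{eq:dP} is thus
bounded by $be^{-(b-1)\varepsilon}$ times the same term at $b=1$, with
$-1/2\pi$ replaced by $1/2\pi$ in $\omega$. These majorants have finite
total integral, by \eqref{eq:tail} and the local integrability of the
logarithm. So $P(b)\to I$, and \eqref{eq:dP} may be integrated over
$b\geq1$ and regrouped by Gram matrix. This gives
$P(1)=\sum_r\Acorr(T_r,y)$. Apply Theorem~\ref{thm:Zhu}.
\end{proof}

\begin{proposition}[The pointwise identity]\label{prop:doubling}
Identity \eqref{eq:main} holds. Hence \eqref{eq:coefficient} holds for
all $m,n\in\Z$.
\end{proposition}
\begin{proof}
Let $\mathcal D(\tau_1,\tau_2)$ be the difference of the two sides of
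\eqref{eq:main}. Fix $m>0$ and $v_1>0$. By
Proposition~\ref{prop:modular} and (E), the function
\[
 \tau_2\longmapsto\int_0^1\mathcal D(u+iv_1,\tau_2)e(-mu)\,du
\]
is the zero component of an element of $\calM_N$. By
Lemma~\ref{lem:proper} it satisfies the hypothesis of
Theorem~\ref{thm:rigid}, so it is zero. Thus, for each $\tau_2$, the
function $\mathcal D(\cdot,\tau_2)$ has no positive exponent. It is
again the zero component of an element of $\calM_N$, and it vanishes
by Lemma~\ref{lem:positive}.
\end{proof}

\subsection{The shape of the singular coefficients}
We use the usual decomposition by Bruhat orbits, as in
\cite[Chapter~5]{KRY}, but need only the dependence of each orbit
on $y$.

\begin{lemma}[Dependence on the imaginary part]\label{lem:shape}
\leavevmode
\begin{enumerate}
\item For $t\ne0$ there are functions $a_t,b_t$ such that
$C_T'(y)=a_t(v_*)+b_t(v_*)\log v_\perp$ whenever
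$T=t\,\mathbf a\mathbf a^t$ with $\mathbf a$ primitive.
\item There are constants $a_0,b_0$ such that
$C_0'(y)=\log\det y+a_0+b_0\calZ_y(1/2)$. The last term is the
contribution of the middle orbit.
\item Let $T_r$ have diagonal $(0,t)$, with $t\in\Z$. For fixed $v_2$,
the sum $\sum_{r\ne0}C'_{T_r}(\diag(v_1,v_2))$ tends to zero as
$v_1\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\operatorname{Re}s$ large and separate \eqref{eq:eis} by the
rank of $C$. Rank zero contributes $\det(y)^{s/2}$ to $C_0$.

In rank one, $\det(CZ+D)=\pm(c\,\mathbf a^tZ\mathbf a+d)$, where
$\mathbf a$ is primitive and unique up to sign, $c>0$, and
$\gcd(c,d)=1$. By $\SL_2(\Z)$-invariance, this orbit has the form
\[
 \det(y)^{s/2}\sum_{\pm\mathbf a}K_s(\mathbf a^tZ\mathbf a),\qquad
 K_s(\tau)=\sum_{c,d}\varepsilon(c,d)(c\tau+d)^{-3/2}|c\tau+d|^{-s},
\]
where $\varepsilon(c,d)$ has period $c$ in $d$. Unfolding shows that
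the constant term of $K_s$ is a multiple of $v^{-s-1/2}$. The orbit
therefore contributes $A(s)\det(y)^{s/2}\calZ_y(s+\frac12)$ to $C_0$,
for some function $A(s)$. For $T$ of rank one, it contributes
$v_\perp^{s/2}$ times a function of $(t,v_*,s)$.

In rank two, unfolding the translations gives a factor independent of
$y$, multiplied by
\[
 \det(y)^{s/2}e^{2\pi\tr Ty}\int_{\Sym_2(\R)}
   \det(\mathsf x+iy)^{-3/2}|\det(\mathsf x+iy)|^{-s}
   e(-\tr T\mathsf x)\,d\mathsf x.
\]
For $T=0$, the substitution $\mathsf x\mapsto g\mathsf xg^t$ with
$y=gg^t$ shows that the contribution is $W(s)\det(y)^{-s/2}$, for some
function $W(s)$. For $T$ of rank one we may assume $T=\diag(0,t)$.
Write $y=g\diag(1,v_*)g^t$ with $g=\sm{\sqrt{v_\perp}}*01$. The same
substitution fixes $\tr T\mathsf x$, and gives $v_\perp^{-s/2}$ times
a function of $(t,v_*,s)$.

For $T$ of rank one, it follows that $C_T$ depends only on
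$(t,v_*,v_\perp,s)$, and that
$(v_\perp\partial_{v_\perp})^2C_T=\frac14s^2C_T$. Continue this
identity to $s=0$ and differentiate. This proves (1).

For $T=0$ we have found
\[
 C_0(y,s)=\det(y)^{s/2}\bigl(1+A(s)\calZ_y(s+\tfrac12)\bigr)
                             +W(s)\det(y)^{-s/2}.
\]
By Poisson summation, $\calZ_{\diag(\xi,1)}(s)$ equals
$2\zeta(2s)+2\sqrt\pi\,\xi^{1/2-s}\Gamma(s-\frac12)\zeta(2s-1)/\Gamma(s)$
up to an entire function that decays exponentially as $\xi\to\infty$.
The poles at $s=1/2$ cancel. For an absolute constant $\kappa$,
\begin{equation}\label{eq:epstein}
 \calZ_{\diag(v_1,v_2)}(1/2)
   =v_2^{-1/2}\bigl(\log(v_1/v_2)+\kappa\bigr)+o(1)
                                  \qquad(v_1\to\infty).
\end{equation}
In particular $\calZ_y(1/2)$ takes two different values. Solving for
$A$ and $W$ at two such points $y$ shows that both continue
meromorphically and are holomorphic at $0$. The equality $C_0(y,0)=0$
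then forces $A(0)=0$ and $W(0)=-1$. Differentiation gives (2), with
$a_0=W'(0)$ and $b_0=A'(0)$.

At $y=\diag(v_1,v_2)$, differentiation in the off-diagonal real
coordinate corresponds to $(v_1v_2)^{-1/2}$ times a fixed
left-invariant vector field on the group. Uniform moderate growth and
$k$ integrations by parts give
$C'_{T_r}(y)\ll|r|^{-k}v_1^{M-k/2}$ for $v_1\geq1$ and $r\ne0$, with
$M$ independent of $k$. Taking $k$ large proves (3).
\end{proof}

\subsection{The singular arithmetic Siegel--Weil coefficients}

\begin{proposition}[Ranks one and zero]\label{prop:singular}
Identity \eqref{eq:ASW} holds for singular $T$, and $\fc b_0=-d_0/2$.
\end{proposition}
\begin{proof}
Take $(m,n)=(0,t)$ in \eqref{eq:coefficient}, fix $v_2$, and let
$v_1\to\infty$. Lemmas~\ref{lem:limit} and~\ref{lem:shape}(3) give
\begin{equation}\label{eq:asymptotic}
 \langle H,\Zh(t,v_2)\rangle-\tfrac12\log v_1\,\deg\Zh(t,v_2)
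       =\fc\,C'_{\diag(0,t)}(\diag(v_1,v_2))+o(1).
\end{equation}
If $t\ne0$, both main terms are affine functions of $\log v_1$, so
they are equal. Thus $\fc a_t(v)=\langle H,\Zh(t,v)\rangle$ and
$\fc b_t(v)=-\frac12\deg\Zh(t,v)$. This is \eqref{eq:ASW} in rank one.

If $t=0$, then $\deg\Zh(0,v_2)=-2\fc+d_0v_2^{-1/2}$. Insert
Lemma~\ref{lem:shape}(2) and \eqref{eq:epstein} into
\eqref{eq:asymptotic}. The coefficients of $\log v_1$ give
$\fc b_0=-d_0/2$. The remaining terms give
\[
 \langle H,\Zh(0,v_2)\rangle-\fc\log v_2
       =\fc a_0+\fc b_0v_2^{-1/2}(\kappa-\log v_2).
\]
The left side is $\langle H,\Zh(0,v_2)+\fa(\log v_2)\rangle$. Let
$v_2\to\infty$ and apply Lemma~\ref{lem:limit} once more. We obtain
$\fc a_0=\langle H,H\rangle$. Since $\fc=-\frac12\deg H$, this proves
\eqref{eq:ASW} for $T=0$.
\end{proof}

\subsection{The full arithmetic doubling theorem}\label{subsec:full}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
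Part (1) follows from Propositions~\ref{prop:modular}
and~\ref{prop:completion}, because $H_N$ acts on $e_0$ by $\chi_N$.
Part (2) is Proposition~\ref{prop:doubling}. Part (3) combines
Theorem~\ref{thm:Zhu}, Proposition~\ref{prop:singular} and
Lemma~\ref{lem:shape}(2).

For (4), Proposition~\ref{prop:modular} shows that
$\|\Pstd\|_{\mathscr H}$ grows at most polynomially at each cusp of
$H_N$, whereas $f$ and $h$ decay exponentially. Hence
$\widehat\theta(f)$ and $\widehat\theta(h)$ exist as Bochner integrals.
The pairing is a bounded bilinear form on $\mathscr H$. The double
integral therefore converges absolutely and equals
$\langle\widehat\theta(f),\widehat\theta(h)\rangle$.
\end{proof}

\begin{remark}[Scope]
Substituting \eqref{eq:ASW} into \eqref{eq:coefficient} gives
\[
 \langle\Zh(m,v_1),\Zh(n,v_2)\rangle
     =\sum_{r\in\Z}\Acorr(T_r,\diag(v_1,v_2))\qquad(m,n\in\Z).
\]
This recovers the geometric product formula \cite[Theorem~1.2]{Du},
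including common CM components and the double-zero term. The argument
determines these products globally. It does not give the valuation
identity on each CM branch proved in \cite[Theorem~1.3]{Du}, and it
does not concern the trace spectrum studied there.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bor} R.~E.~Borcherds, \emph{The Gross--Kohnen--Zagier theorem
in higher dimensions}, Duke Math. J. \textbf{97} (1999), 219--233;
correction, \textbf{105} (2000), 183--184.

\bibitem{Bost} J.-B.~Bost, \emph{Potential theory and Lefschetz
theorems for arithmetic surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{32} (1999), 241--312.

\bibitem{Br} J.~H.~Bruinier, \emph{On a theorem of Vign\'eras},
Abh. Math. Sem. Univ. Hamburg \textbf{68} (1998), 163--168.

\bibitem{BF} J.~H.~Bruinier and J.~Funke, \emph{Traces of CM values of
modular functions}, J. Reine Angew. Math. \textbf{594} (2006), 1--33.

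\bibitem{BY} J.~H.~Bruinier and T.~Yang, \emph{Faltings heights of CM
cycles and derivatives of $L$-functions}, Invent. Math. \textbf{177}
(2009), 631--681.

\bibitem{Ces} K.~\v{C}esnavi\v{c}ius, \emph{A modular description of
$\mathscr X_0(n)$}, Algebra Number Theory \textbf{11} (2017), 2001--2089.

\bibitem{CNS} K.~\v{C}esnavi\v{c}ius, M.~Neururer and A.~Saha,
\emph{The Manin constant and the modular degree}, J. Eur. Math. Soc.
\textbf{26} (2024), 573--637.

\bibitem{CZ} R.~C.~Chen and B.~Zhu, \emph{Arithmetic Siegel--Weil
formula on the product of modular curves}, arXiv:2610.20575.

\bibitem{Du} T.~Du, \emph{Arithmetic theta products and doubling at
arbitrary level}, arXiv:2611.08243.

\bibitem{Du2} T.~Du, \emph{Modularity of Heegner cycles and arithmetic
inner products on Kuga--Sato varieties}, arXiv:2611.31153.

\bibitem{DY} T.~Du and T.~Yang, \emph{Arithmetic Siegel--Weil formula
on $X_0(N)$}, Adv. Math. \textbf{345} (2019), 702--755;
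numbering as in arXiv:1702.07917.

\bibitem{Ed} B.~Edixhoven, \emph{Minimal resolution and stable
reduction of $X_0(N)$}, Ann. Inst. Fourier \textbf{40} (1990), 31--67.

\bibitem{EZ} M.~Eichler and D.~Zagier, \emph{The theory of Jacobi
forms}, Progr. Math. 55, Birkh\"auser, 1985.

\bibitem{GS} L.~Garcia and S.~Sankaran, \emph{Green forms and the
arithmetic Siegel--Weil formula}, Invent. Math. \textbf{215} (2019),
863--975.

\bibitem{GKZ} B.~Gross, W.~Kohnen and D.~Zagier, \emph{Heegner points
and derivatives of $L$-series. II}, Math. Ann. \textbf{278} (1987),
497--562.

\bibitem{GZ} B.~Gross and D.~Zagier, \emph{Heegner points and
derivatives of $L$-series}, Invent. Math. \textbf{84} (1986), 225--320.

\bibitem{KM} N.~Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic
curves}, Ann. of Math. Stud. 108, Princeton University Press, 1985.

\bibitem{Ku} S.~Kudla, \emph{Central derivatives of Eisenstein series
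and height pairings}, Ann. of Math. (2) \textbf{146} (1997), 545--646.

\bibitem{KMi} S.~Kudla and J.~Millson, \emph{The theta correspondence
and harmonic forms. I}, Math. Ann. \textbf{274} (1986), 353--378.

\bibitem{KRY} S.~Kudla, M.~Rapoport and T.~Yang, \emph{Modular forms
and special cycles on Shimura curves}, Ann. of Math. Stud. 161,
Princeton University Press, 2006.

\bibitem{Kuhn} U.~K\"uhn, \emph{Generalized arithmetic intersection
numbers}, J. Reine Angew. Math. \textbf{534} (2001), 209--236.

\bibitem{Li} X.~Li, \emph{On the arithmetic Siegel--Weil formula for
orthogonal Shimura varieties over a general totally real field},
arXiv:2610.31173.

\bibitem{MW} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Spectral
decomposition and Eisenstein series}, Cambridge Tracts in Math. 113,
Cambridge University Press, 1995.

\bibitem{SSY} S.~Sankaran, Y.~Shi and T.~Yang, \emph{A genus two
arithmetic Siegel--Weil formula on $X_0(N)$}, arXiv:2206.05823.

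\bibitem{Sa} P.~Sarnak, \emph{Asymptotic behavior of periodic orbits
of the horocycle flow and Eisenstein series}, Comm. Pure Appl. Math.
\textbf{34} (1981), 719--739.

\bibitem{Sk} N.-P.~Skoruppa, \emph{Jacobi forms of critical weight and
Weil representations}, arXiv:0707.0718.

\bibitem{Vi} M.-F.~Vign\'eras, \emph{Facteurs gamma et \'equations
fonctionnelles}, in: Modular functions of one variable VI, Lecture
Notes in Math. 627, Springer, 1977, 79--103.

\bibitem{YZZ} X.~Yuan, S.-W.~Zhang and W.~Zhang, \emph{The
Gross--Zagier formula on Shimura curves}, Ann. of Math. Stud. 184,
Princeton University Press, 2013.

\bibitem{WZ} W.~Zhang, \emph{Weil representation and arithmetic
fundamental lemma}, Ann. of Math. (2) \textbf{193} (2021), 863--978.

\bibitem{Zhu1} B.~Zhu, \emph{Arithmetic Siegel--Weil formula on
$\mathcal X_0(N)$}, Algebra Number Theory \textbf{19} (2025);
numbering as in arXiv:2304.10696.

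\bibitem{Zhu2} B.~Zhu, \emph{Arithmetic Siegel--Weil formula on
$\mathcal X_0(N)$: singular terms}, arXiv:2401.06368.

\end{thebibliography}
\end{document}
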